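\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Zero}{\mathsf{T_{\!z}S}}
\newcommand{\One}{\mathsf{T_{\!1}S}}

\title[Categorically closed commutative semigroups]{A short proof of the characterization of categorically closed commutative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a class $\C$ lying between the class of Hausdorff zero-dimensional topological semigroups and the class of $T_1$ topological semigroups. A semigroup is \emph{$\C$-closed} if it cannot occur as a non-closed discrete subsemigroup of a member of $\C$. Banakh and Bardyla proved that a commutative semigroup is $\C$-closed if and only if it is periodic, chain-finite, group-bounded and nonsingular. We give a short self-contained proof. Sufficiency follows from three extremal arguments, and all four necessary conditions come from one construction that adjoins a filter to the semigroup. The same lemmas yield the theorem of Banakh and Bardyla on semilattices of $\C$-closed semigroups, and their description of the commutative semigroups all of whose quotients are $\C$-closed.
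\end{abstract}

\maketitle

\section{Introduction and Main Results}

One can ask of any semigroup whether limit points can be added to it without destroying the continuity of multiplication. The semigroups for which this is impossible play the role of complete objects, and it is natural to look for an algebraic description of them.

Let $\One$ be the class of $T_1$ spaces equipped with a jointly continuous associative multiplication. Let $\Zero$ be the subclass of those which are Hausdorff and zero-dimensional, that is, have a base of clopen sets. Throughout the paper $\C$ is any class with
$$\Zero\subseteq\C\subseteq\One.$$

\begin{definition}
A semigroup $X$ is \emph{$\C$-closed} if, whenever $X$ is a discrete subsemigroup of some $Y\in\C$, the set $X$ is closed in $Y$.
\end{definition}

We say that a semigroup $X$ is
\begin{itemize}
\item \emph{periodic} if each of its elements has an idempotent power;
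\item \emph{bounded} if one exponent $n\in\IN=\{1,2,\dots\}$ makes all the powers $x^n$, $x\in X$, idempotent;
\item \emph{group-bounded} if all its subgroups are bounded;
\item \emph{chain-finite} if it has no infinite \emph{chain}, that is, no infinite subset $C$ with $xy\in\{x,y\}$ for all $x,y\in C$;
\item \emph{nonsingular} if it has no infinite subset $A$ for which $AA=\{xy:x,y\in A\}$ is a singleton.
\end{itemize}

Semilattices (commutative semigroups of idempotents) and commutative groups were understood first. A semilattice is $\C$-closed exactly when it is chain-finite, see Stepp \cite{Stepp} and Banakh and Bardyla \cite{BBm}. A commutative group is $\C$-closed exactly when it is bounded, see Banakh \cite{Ban}. The general commutative case was settled by Banakh and Bardyla in \cite{BB}. The three theorems below are theirs, and our contribution lies in the proofs. The first theorem does not assume commutativity.

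\begin{theorem}[{\cite[Theorem 1.4]{BB}}]\label{t:fibers}
Let $h:X\to E$ be a homomorphism from a semigroup to a chain-finite semilattice. If all fibers of $h$ are $\C$-closed, then so is $X$.
\end{theorem}

The next one is the main theorem.

\begin{theorem}[{\cite[Theorem 1.5]{BB}}]\label{t:main}
A commutative semigroup is $\C$-closed if and only if it is periodic, chain-finite, group-bounded and nonsingular.
\end{theorem}

A semigroup $X$ is \emph{projectively $\C$-closed} if all its homomorphic images are $\C$-closed. It is \emph{ideally $\C$-closed} if $X/I$ is $\C$-closed for each ideal $I$. Here $X/I$ is obtained by collapsing $I$ to a point, and $X/\emptyset=X$. We write $H(X)$ for the union of the subgroups of $X$.

\begin{theorem}[{\cite[Theorem 1.9]{BB}}]\label{t:proj}
The following properties of a commutative semigroup $X$ are equivalent:
\begin{enumerate}
\item $X$ is projectively $\C$-closed;
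\item $X$ is ideally $\C$-closed;
\item $X$ is chain-finite and group-bounded, and $X\setminus H(X)$ is finite.
\end{enumerate}
\end{theorem}

Two later papers return to parts of Theorem~\ref{t:main}. Banakh and Vovk \cite{BV} showed, by a recursive construction, that a periodic, group-bounded, nonsingular commutative semigroup with one idempotent is bounded. Banakh and Bardyla \cite{BBs} extended the necessity of group-boundedness to central ideals of arbitrary semigroups, working as in \cite{BB} inside a compact group. Both papers rely on \cite{BB}, and we know of no other complete proof of the theorem.

Our proof keeps the outline of \cite{BB}, but replaces its long steps.
\begin{itemize}
\item The recursive construction behind Theorem~\ref{t:fibers} is replaced by the choice of one minimal and one maximal element (Lemma~\ref{l:fibers}).
\item The topological analysis of semigroups with one idempotent disappears. A maximal subset with zero multiplication gives a nilpotency bound (Lemma~\ref{l:nil}), after which every fiber is the solution set of an equation $y^n=e$.
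\item To exclude unbounded subgroups, \cite{BB} embeds the group in a power of the circle, finds an element of infinite order in its closure, refines the topology twice and extends the multiplication by hand. We adjoin one idempotent filter, modelled on the one-sided neighborhoods of the Sorgenfrey line (Lemma~\ref{l:groups}).
\item In Theorem~\ref{t:proj}, the nilpotency bound replaces a coloring of triples and an application of K\H onig's lemma (Lemma~\ref{l:radical}).
\end{itemize}
No result of the papers cited above is used. Apart from Zorn's lemma and the existence of free ultrafilters, Theorem~\ref{t:main} needs only the theorems of Tychonoff and Baire and the fact that homomorphisms to the circle separate the points of a commutative group. Theorem~\ref{t:proj} also uses Ramsey's theorem for pairs.

Sections~\ref{s:filters}--\ref{s:necessary} contain the lemmas for Theorem~\ref{t:main}, which is proved in Section~\ref{s:main}. Theorem~\ref{t:fibers} is obtained in Section~\ref{s:sufficient}, and Theorem~\ref{t:proj} in Sections~\ref{s:quotients} and~\ref{s:proj}. Below, $X^1$ denotes $X$ with a new identity $1$ adjoined, and $A^n$ is the set of products of $n$ elements of $A$.

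\section{Adjoining a filter to a semigroup}\label{s:filters}

We use the semigroup of filters from \cite[\S2]{BB}. All filters are proper. A filter $\F$ on $X$ is \emph{principal} if it contains a singleton, and \emph{free} if $\bigcap\F=\emptyset$. It \emph{decides} a set $A\subseteq X$ if it contains $A$ or $X\setminus A$. Principal filters decide all sets, and free filters decide all singletons.

Let $X$ be a commutative semigroup. The product $\F\G$ of two filters is generated by the sets $FG$ with $F\in\F$ and $G\in\G$. This operation is associative and commutative, and we identify $X$ with the subsemigroup of principal filters.

\begin{lemma}\label{l:filter}
A commutative semigroup $X$ is not $\Zero$-closed if it carries a non-principal filter $\F$, with a base $\B$, such that
\begin{enumerate}
\item[(a)] $\F\F$ is equal to $\F$ or is principal;
\item[(b)] for each $a\in X^1$ the filter $a\F$ is principal or free, and decides all sets $bB$ with $b\in X^1$ and $B\in\B$.
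\end{enumerate}
\end{lemma}

\begin{proof}
By (a), the set $Y=X\cup\{a\F:a\in X^1\}$ is a semigroup. Give it the $T_0$ topology whose base consists of the sets $\langle A\rangle=\{\G\in Y:A\in\G\}$, $A\subseteq X$. Multiplication is continuous because $\langle A\rangle\langle A'\rangle\subseteq\langle AA'\rangle$. The subspace $X$ is discrete and dense, and $\F\in Y\setminus X$.

The sets $\langle A\rangle$ in which $A$ is a singleton or a set $bB$ already form a base. By (b), each such $A$ is decided by every member of $Y$, so $Y\setminus\langle A\rangle=\langle X\setminus A\rangle$ is open. Thus $Y$ is a zero-dimensional $T_0$ space, and hence is Hausdorff.
\end{proof}

\section{Periodic commutative semigroups}\label{s:periodic}

A semilattice is ordered by $e\le f\Leftrightarrow ef=e$. If it is chain-finite, then each of its nonempty subsets has minimal and maximal elements, and each nonempty subsemilattice has a least element.

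Let $X$ be a periodic commutative semigroup and $E(X)$ its semilattice of idempotents. Every $x\in X$ has exactly one idempotent power $\pi(x)$, since idempotents $x^m$ and $x^n$ both equal $x^{mn}$. Taking a common exponent for two elements shows that $\pi:X\to E(X)$ is a homomorphism. The largest subgroup with identity $e$ is $H_e=\{x\in\pi^{-1}(e):xe=x\}$. Consequently,
\begin{equation}\label{eq:H}
e\le\pi(x)\quad\Longrightarrow\quad xe\in H_e
\end{equation}
for all $x\in X$ and $e\in E(X)$.

A semigroup with a zero $0$ is \emph{nil} if each element has a power equal to $0$.

\begin{lemma}\label{l:nil}
If $N$ is a nonsingular commutative nil semigroup, then $N^n=\{0\}$ for some $n\in\IN$.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal set $A\subseteq N$ with $AA=\{0\}$. It is finite by nonsingularity; put $k=|A|$. The square of $AN^1$ is also $\{0\}$, so $A$ is an ideal. Consider the ideal $B=\{b\in N:bA=\{0\}\}$. We show that $N^k\subseteq B$ and $BB\subseteq A$, which gives $N^{3k}\subseteq AB=\{0\}$.

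Let $a\in A$ and $x_1,\dots,x_k\in N$. Two of the $k+1$ elements $a,\,ax_1,\dots,\,ax_1\cdots x_k$ of $A$ coincide, so one of them, say $c$, satisfies $c=ct$ for some $t\in N$. Then $c=ct^m=0$ for large $m$, whence $ax_1\cdots x_k=0$. Thus $N^k\subseteq B$.

By the maximality of $A$, every element of $B$ with square $0$ lies in $A$. If $b\in B$ and $b^m\in A$ with $m\ge3$, then $(b^{m-1})^2=b^mb^{m-2}\in AB=\{0\}$, so $b^{m-1}\in A$. Descending from $b^m=0$, we get $b^2\in A$. Now for $b,c\in B$ we have $(bc)^2\in AA=\{0\}$, and hence $bc\in A$.
\end{proof}

The following consequence, together with its reduction to the nil case, is due to Banakh and Vovk \cite[\S3]{BV}. The pigeonhole step above also has a counterpart there.

\begin{corollary}\label{c:bounded}
Let $X$ be a periodic nonsingular commutative semigroup and $e\in E(X)$. If $H_e$ is bounded, then so is $\pi^{-1}(e)$.
\end{corollary}

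\begin{proof}
The semigroup $N=\{x\in\pi^{-1}(e):xe=e\}$ is nil with zero $e$, so $N^n=\{e\}$ for some $n$. Let $p$ be an exponent of $H_e$. If $\pi(x)=e$, then $x^pe=(xe)^p=e$ by \eqref{eq:H}. Hence $x^p\in N$ and $x^{pn}=e$.
\end{proof}

\section{Conditions that imply $\C$-closedness}\label{s:sufficient}

In the two lemmas of this section, $X$ is a dense discrete subsemigroup of a semigroup $Y\in\One$. Neither is assumed to be commutative. Each $x\in X$ is isolated in $Y$: an open set that meets $X$ only in $x$ lies in $\overline{\{x\}}=\{x\}$.

\begin{lemma}\label{l:roots}
Let $X$ be nonsingular. If $y\in Y$ and $y^n\in X$ for some $n\in\IN$, then $y\in X$.
\end{lemma}

\begin{proof}
Since $y^n$ is isolated, there is $U\subseteq X$ with $y\in\overline U$ and $U^n=\{y^n\}$. Fix $u\in U$. If $U^m$ is a singleton, then so is $U^{m+1}=Uu^m=(Uu^{m-1})u$. Therefore $y^m\in\overline{U^m}=U^m\subseteq X$ for all $m\ge n$.

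If $y\notin X$, let $z$ be the last power of $y$ outside $X$. Then $z^2\in X$ is isolated, so $AA=\{z^2\}$ for some $A\subseteq X$ with $z\in\overline A$. The set $A$ is not closed, hence infinite, and this contradicts nonsingularity.
\end{proof}

The maximal element $e$ in the next proof is taken from \cite[Lemma 4.1]{BB}. Choosing a minimal multiplier $a$ beforehand makes the recursion used there unnecessary.

\begin{lemma}\label{l:fibers}
Let $h:X\to E$ be a homomorphism to a chain-finite semilattice. If all fibers of $h$ are closed in $Y$, then $X=Y$.
\end{lemma}

\begin{proof}
Suppose that $X\ne Y$, and put $h(1)=1\in E^1$. Among the elements $a\in X^1$ with $aY\not\subseteq X$, choose one with $h(a)$ minimal, and fix $y\in aY\setminus X$. Let $\B$ consist of the sets $O\cap aX$, where $O$ is a neighborhood of $y$. Since $y\in\overline{aX}$, this is a filter base, and $y$ lies in the closure of each of its members. The set
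$$L=\{d\in E:\text{$d$ is a lower bound of $h[U]$ for some $U\in\B$}\}$$
contains the least element of $E$. Let $e$ be a maximal element of $L$.

We have $y^2\notin h^{-1}(e)$. Otherwise $VV=\{y^2\}$ for some $V\in\B$, so $h(v)=h(v^2)=e$ on $V$, and $y\in\overline V\subseteq h^{-1}(e)\subseteq X$. Also $y$ lies outside the closed set $\{x\in X:h(x)=h(a)\}$, and $h(x)\le h(a)$ on $aX$. Hence every sufficiently small $U\in\B$ satisfies
$$e\le h(u)<h(a)\quad\text{and}\quad h(uv)\ne e\qquad\text{for all }u,v\in U.$$
Fix such a set $U$ and a point $u\in U$. By the minimality of $h(a)$ we have $uy\in X$, so $uV=\{uy\}$ for some $V\in\B$ with $V\subseteq U$. For every $v\in V$,
$$e<h(uv)=h(uy)\quad\text{and}\quad h(uy)=h(u)h(v)\le h(v).$$
So $h(uy)$ is an element of $L$ strictly above $e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fibers}]
If $X$ is a discrete subsemigroup of a member of $\C$, then the fibers of $h$ are closed in it. Apply Lemma~\ref{l:fibers} with $Y=\overline X$.
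\end{proof}

\section{Consequences of $\Zero$-closedness}\label{s:necessary}

We now apply Lemma~\ref{l:filter} to four filters. The first three are those of \cite[Lemmas 5.1, 5.3 and 5.4]{BB}.

\begin{lemma}\label{l:ultra}
A $\Zero$-closed commutative semigroup is chain-finite and nonsingular.
\end{lemma}

\begin{proof}
Let $A$ be an infinite subset and $\F$ a free ultrafilter containing $A$. Each $a\F$ is an ultrafilter, being the image of $\F$ under a map, so condition (b) of Lemma~\ref{l:filter} holds. If $A$ is a chain, then $UU=U$ for all $U\subseteq A$, and $\F\F=\F$. If $AA$ is a singleton, then $\F\F$ is principal. Lemma~\ref{l:filter} excludes both cases.
\end{proof}

\begin{lemma}\label{l:periodic}
A $\Zero$-closed commutative semigroup $X$ is periodic.
\end{lemma}

\begin{proof}
Otherwise some $x\in X$ has pairwise distinct powers. The sets $B_n=\{x^{kn}:k\in\IN\}$, $n\in\IN$, are a base of a free filter $\F$, and $\F\F=\F$ because $B_{2n}\subseteq B_nB_n\subseteq B_n$.

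Let $a,b\in X^1$. If $ax^i=ax^{i+d}$ for some $i,d\in\IN$, then $aB_{id}$ is a singleton and $a\F$ is principal. Otherwise $a\F$ is free. Finally, either $aB_n\cap bB_n=\emptyset$, or $ax^{in}=bx^{jn}$ for some $i,j\in\IN$, and then $aB_{in}\subseteq bB_n$. So $a\F$ decides $bB_n$, and Lemma~\ref{l:filter} gives a contradiction.
\end{proof}

Let $\IT=\IR/\IZ$. The next fact, also used in \cite{BB}, is the dual form of the classical theorem that compact commutative torsion groups are bounded \cite[\S25]{HR}. We include the standard proof.

\begin{lemma}\label{l:character}
Every unbounded commutative group $H$ has a homomorphism $\chi:H\to\IT$ with infinite image.
\end{lemma}

\begin{proof}
The homomorphisms $H\to\IT$ form a compact subgroup $K$ of $\IT^H$. If all of them have finite image, then $K$ is the increasing union of the closed subgroups $K_n=\{\chi\in K:n!\chi=0\}$. By Baire's theorem these subgroups are eventually open, and by compactness $K=K_n$ for some $n$. As $K$ separates the points of $H$, the number $n!$ is an exponent of $H$.
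\end{proof}

The choice of $e$ and the statement of Claim~\ref{cl:orbit} below come from the proof of \cite[Lemma 5.7]{BB}. The filter replaces the topological part of that proof.

\begin{lemma}\label{l:groups}
A $\Zero$-closed commutative semigroup $X$ is group-bounded.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:ultra} and~\ref{l:periodic}, $X$ is chain-finite, nonsingular and periodic. Suppose it is not group-bounded, and take a minimal idempotent $e$ for which $H=H_e$ is unbounded. The subgroups $G_n=\{g^{n!}:g\in H\}$ form a decreasing sequence.

\begin{claim}\label{cl:orbit}
If $a\in X$ and $ae\notin H$, then $aG_n$ is a singleton for some $n$.
\end{claim}

\begin{proof}
Let $J$ be the ideal of all $x\in X$ such that some $xG_n$ is a singleton. Then $x^2\in J$ implies $x\in J$. Indeed, if $x^2G_n=(xG_n)(xG_n)$ is a singleton, then $xG_n$ is finite by nonsingularity, say of size $k$. The group $G_n$ permutes this set, so its $k!$-th powers act trivially. Since $n!\,k!$ divides $(n+k)!$, we obtain $xG_{n+k}=\{xe\}$.

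Put $f=\pi(a)e$. By \eqref{eq:H} we have $f<e$ and $fH\subseteq H_f$. The group $H_f$ is bounded, so $\pi(a)G_n=fG_n=\{f\}$ for large $n$. Thus $\pi(a)\in J$. Hence $a^{2^m}\in J$ for large $m$, and therefore $a\in J$.
\end{proof}

Take $\chi:H\to\IT$ from Lemma~\ref{l:character}. Each subgroup $\chi[G_n]=n!\chi[H]$ is infinite and hence dense in $\IT$. Let $I_n\subseteq\IT$ be the image of the open interval $(0,1/n)$, and put
$$B_n=G_n\cap\chi^{-1}[I_n].$$
These sets are nonempty, decrease, and have empty intersection, so they are a base of a free filter $\F$ on $X$. We check the two conditions of Lemma~\ref{l:filter}.

(a) Clearly $B_{2n}B_{2n}\subseteq B_n$. Let $x\in B_n$, with $\chi(x)$ represented by $t\in(0,1/n)$. By density there is $g\in G_n$ with $\chi(g)$ represented by a point of $(0,t)$, and then $x=g(g^{-1}x)\in B_nB_n$. So $B_n\subseteq B_nB_n$, and $\F\F=\F$.

(b) First, $\F$ decides $cB_n$ for each $c\in H$. Indeed,
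$$cB_n=cG_n\cap\chi^{-1}[\chi(c)+I_n].$$
The coset $cG_n$ is decided because $G_n\in\F$. The second set is decided because, for large $m$, the arc $I_m$ either lies in the arc $\chi(c)+I_n$ or misses it. A filter that decides two sets decides their intersection.

Now let $a,b\in X^1$. If $ae\notin H$, then $a\F$ is principal by Claim~\ref{cl:orbit}. If $ae\in H$, then $a\F=(ae)\F$ is a translate of $\F$ in the group $H$. So it is free, and it decides $bB_n=(be)B_n$ whenever $be\in H$. When $be\notin H$, the set $(be)B_n$ misses $H\in a\F$, and is decided as well.

By Lemma~\ref{l:filter}, $X$ is not $\Zero$-closed, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

A $\C$-closed commutative semigroup is $\Zero$-closed, so it has the four properties by Lemmas~\ref{l:ultra}, \ref{l:periodic} and~\ref{l:groups}.

Conversely, let a commutative semigroup $X$ with these properties be a discrete subsemigroup of a member of $\C$, and let $Y\in\One$ be its closure. Given $e\in E(X)$, Corollary~\ref{c:bounded} provides $n$ such that $x^n=e$ for all $x\in\pi^{-1}(e)$. By Lemma~\ref{l:roots},
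$$\pi^{-1}(e)=\{y\in Y:y^n=e\},$$
and this set is closed in $Y$. Lemma~\ref{l:fibers}, applied to $\pi:X\to E(X)$, gives $X=Y$.\qed

\section{Quotients by ideals}\label{s:quotients}

One more application of Lemma~\ref{l:nil} is needed for Theorem~\ref{t:proj}.

\begin{lemma}\label{l:radical}
Let $X$ be a commutative semigroup whose quotients by ideals are all nonsingular, and let $I$ be a nonempty ideal. Then only finitely many elements of $X\setminus I$ have a power in $I$.
\end{lemma}

\begin{proof}
For every ideal $J$ the set $J\setminus JJ$ is finite, because all products of its elements vanish in $X/JJ$. Let $R$ be the ideal of all elements having a power in $I$. The subsemigroup $R/I$ of $X/I$ is nil and nonsingular, so $R^{2^k}\subseteq I$ for some $k$ by Lemma~\ref{l:nil}. Hence $R\setminus I$ is covered by the finite sets $R^{2^i}\setminus R^{2^{i+1}}$, $0\le i<k$.
\end{proof}

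\section{Proof of Theorem~\ref{t:proj}}\label{s:proj}

The use of antichains and of least idempotents in this section follows \cite[\S8]{BB}. Condition (1) obviously implies (2).

\smallskip
$(2)\Ra(3)$ By Theorem~\ref{t:main}, $X$ is periodic, chain-finite and group-bounded, and Lemma~\ref{l:radical} applies to it. Let $C\subseteq E(X)$ be a nonempty antichain and put $I=CX$. Every $x\in\pi^{-1}[C]$ has a power in $I$. If $x$ itself lies in $I$, say $x=cz$ with $c\in C$, then $\pi(x)\le c$, so $\pi(x)=c$ and $x\in H_c$. By Lemma~\ref{l:radical}, the set $\pi^{-1}[C]\setminus H(X)$ is therefore finite.

It follows that $\pi$ is finite-to-one on $X\setminus H(X)$, and that $\pi[X\setminus H(X)]$ contains no infinite antichain. This image has no infinite chain either, so it is finite by Ramsey's theorem. Hence $X\setminus H(X)$ is finite.

\smallskip
$(3)\Ra(1)$ Every element of $X$ has a power in $H(X)$ or has only finitely many distinct powers, so $X$ is periodic. Let $q:X\to Z$ be a surjective homomorphism. Then $Z$ is periodic and commutative, and $\pi q=q\pi$. We verify the other three conditions of Theorem~\ref{t:main}.

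For $e\in E(Z)$ let $s(e)$ be the least element of the nonempty semilattice $E(X)\cap q^{-1}(e)$. The map $s$ is injective. If $e\le f$, then $q(s(e)s(f))=e$, so $s(e)\le s(e)s(f)\le s(f)$. Thus $Z$ is chain-finite.

If $q(x)\in H_e$, then $s(e)\le\pi(x)$. So $xs(e)\in H_{s(e)}$ by \eqref{eq:H}, and $q(xs(e))=q(x)$. Thus $H_e\subseteq q[H_{s(e)}]$, and $Z$ is group-bounded.

Finally, let $A\subseteq Z$ satisfy $AA=\{c\}$. Then $\pi(a)=\pi(c)$ for all $a\in A$. So $A\cap H(Z)$ lies in the group $H_{\pi(c)}$ and, by cancellation, has at most one element. The rest of $A$ lies in the finite set $q[X\setminus H(X)]$. Thus $Z$ is nonsingular.\qed

\section{A remaining problem}

Banakh and Bardyla also prove in \cite{BB} that the center of an arbitrary $\Zero$-closed semigroup is periodic, chain-finite and nonsingular. In \cite{BBs} they ask about the fourth property.

\begin{question}[\cite{BBs}]
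Must the center of a $\Zero$-closed semigroup be group-bounded?
\end{question}

The proof of Lemma~\ref{l:groups} does not answer this. For a non-central element $a$, Claim~\ref{cl:orbit} would need nonsingularity for the sets $aG_n$, which may lie outside the center.

\end{document}
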